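\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[margin=1in]{geometry}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cum}{\mathrm{cum}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pl}{\mathsf{P}}
\newcommand{\tQ}{\widetilde{Q}_{a,\lambda}}
\newcommand{\Sinc}{\mathrm{Sinc}}
\newcommand{\Dcon}{\stackrel{\mathcal{D}}{\rightarrow}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\title{{\bf Sharp limit theory for Fourier domain statistics of irregularly spaced spatial data}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
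\maketitle

\begin{abstract}
We give a necessary and sufficient condition for asymptotic normality of the Fourier domain quadratic forms of Subba Rao (2018). The random field may be non-Gaussian and strongly mixing, or Gaussian with any square integrable spectral density. The design density is any bounded function, and no relation is imposed between the sample size $n$ and the size of the domain. Normality holds for every bounded weight function when the number of frequencies is $o(n^{2})$, and this range is exact. Beyond it we find infinitely divisible and Cauchy limits. We also construct a studentized statistic with a Student $t$ limit for non-uniform designs, throughout the normal range.

{\it Keywords and phrases:} Increasing domain asymptotics, infinitely divisible limit, integrated periodogram, random sampling design, strong mixing, $U$-statistics.
\end{abstract}

\section{Introduction}

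Spatial measurements are seldom taken on a lattice, and for large scattered data sets the Gaussian likelihood is expensive to compute. The frequency domain offers a cheaper route. Following Matsuda and Yajima (2009) and Bandyopadhyay and Lahiri (2009), suppose that a stationary field $Z$ is observed at independent random locations $s_{1},\ldots,s_{n}$ in $D=[-\lambda/2,\lambda/2]^{d}$, and put
\[
J_{n}(\omega)=\frac{\lambda^{d/2}}{n}\sum_{j=1}^{n}Z(s_{j})e^{i\omega's_{j}},\qquad \omega_{k}=\frac{2\pi k}{\lambda},\quad k\in\Z^{d}.
\]
Subba Rao (2018), hereafter SR, studied the bias corrected quadratic forms
\begin{equation}\label{eq:Q}
\tQ(g;r)=\frac{1}{\lambda^{d}}\sum_{k_{1},\ldots,k_{d}=-a}^{a}g(\omega_{k})\Big\{J_{n}(\omega_{k})\overline{J_{n}(\omega_{k+r})}-\frac{\lambda^{d}}{n^{2}}\sum_{j=1}^{n}Z(s_{j})^{2}e^{-i\omega_{r}'s_{j}}\Big\},\qquad r\in\Z^{d}.
\end{equation}
Statistics of this type arise in Whittle estimation, in least squares fitting of spectral densities and in nonparametric covariance estimation.

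The main result of SR (Theorem 4.5; our numbering and comments refer to the arXiv version) is a central limit theorem for (\ref{eq:Q}) at the rate $\lambda^{d/2}$. It assumes a Gaussian field, $\lambda^{d}/n\to0$, $\log^{2}a=o(\lambda^{1/2})$, and smoothness of $g$, the spectral density and the design density. SR conjectures that Gaussianity can be replaced by mixing conditions. Her studentized statistic requires a uniform design.

Several related results are known. Zhang (2024) obtains central limit theorems for spectral means of Gaussian and non-Gaussian fields, under pure and mixed increasing domain asymptotics, for uniformly distributed locations. Bandyopadhyay, Lahiri and Nordman (2015) allow mixing fields and non-uniform designs on a coarser frequency grid. They identify two competing components of the variance, and take asymptotic normality as a hypothesis (their condition (C.4)). Yang and Guan (2024) prove a mixing central limit theorem for the integrated periodogram of a stationary point process over a fixed compact set of frequencies. We know of no earlier result that gives a necessary condition, or that describes the limit when there are too many frequencies.

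Our main result, Theorem \ref{thm:law}, gives the asymptotic characteristic function of (\ref{eq:Q}) for all sequences $(a,\lambda,n)$ with $\lambda,n\to\infty$ and $a/\lambda$ tending to a positive or infinite limit. The statistic behaves like a Gaussian variable plus a sum of $\binom n2$ independent terms, one for each pair of locations. Consequently it is asymptotically normal if and only if one Lindeberg condition holds. This condition is satisfied for every bounded $g$ when
\begin{equation}\label{eq:range}
a^{d}/n^{2}\to0,
\end{equation}
and (\ref{eq:range}) is necessary for weights such as $g\equiv1$ and $g(\omega)=\cos(u'\omega)$. This proves the conjecture of SR, for mixing fields with $4+\delta$ moments, and removes her smoothness and infill assumptions. It also corrects the Gaussian theorem. For these weights the variance is of order $\lambda^{-d}+a^{d}/n^{2}$, so the rate $\lambda^{d/2}$ is not available on the whole range stated in SR.

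The proof conditions on the field and uses the decomposition of Hoeffding (1948), which avoids all cumulants of order above four. Normal limits for degenerate $U$-statistics with varying kernels go back to Hall (1984) and de Jong (1987), and infinitely divisible limits to Jammalamadaka and Janson (1986). Lemma \ref{lem:U} is a quantitative result of this kind. The square integrability condition in the Gaussian case is familiar from the theory of Toeplitz forms (Avram, 1988; Giraitis and Surgailis, 1990).

The paper is organized as follows. Section \ref{sec:assum} contains the assumptions and examples. Section \ref{sec:summary} summarizes the consequences for (\ref{eq:Q}). The general theorems are in Section \ref{sec:general}, and the studentized statistic is in Section \ref{sec:student}. All proofs are given in the Appendix.

\section{Assumptions and Examples}\label{sec:assum}

\subsection{Assumptions and notation}

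All limits are taken as $n\to\infty$, with $\lambda=\lambda_{n}\to\infty$. Put $V=\lambda^{d}$. For vectors, $\|\cdot\|$ is the maximum norm. Let $\alpha(m;k,l)$ be the supremum of $|P(A\cap B)-P(A)P(B)|$ over events $A$ and $B$ determined by $Z$ on two sets at distance at least $m$, which are unions of at most $k$ and $l$ unit cubes respectively.

\begin{assumption}[Random field]\label{as:Z}
The real field $Z$ is measurable, strictly stationary and continuous in $L^{4}$. It has mean zero and covariance $c(u)=(2\pi)^{-d}\int f(\omega)e^{i\omega'u}d\omega$, with $c(0)>0$. One of the following holds.
\begin{itemize}
\item[(G)] $Z$ is Gaussian and $f\in L^{2}(\R^{d})$.
\item[(M)] For some $\delta>0$ we have $\Ex|Z(0)|^{4+\delta}<\infty$ and, for every $k$,
\[
\sum_{m\ge1}m^{3d-1}\alpha(m;k,k)^{\delta/(4+\delta)}<\infty,\qquad \lim_{m\to\infty}m^{d}\alpha(m;k,km^{2d})=0 .
\]
\end{itemize}
\end{assumption}

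\begin{assumption}[Locations]\label{as:h}
The locations are independent of $Z$ and iid with density $h_{\lambda}/V$. Here $h_{\lambda}=h(\cdot/\lambda)$, and $h$ is a bounded probability density that vanishes outside $[-1/2,1/2]^{d}$. We write $\mu_{p}=\int h^{p}$.
\end{assumption}

\begin{assumption}[Weights and frequency grid]\label{as:g}
We have $2\pi a/\lambda\to a_{*}\in(0,\infty]$. The function $g$ is bounded and almost everywhere continuous, and $g_{*}=g\,1(\|\omega\|\le a_{*})$ is not almost everywhere zero.
\end{assumption}

These three assumptions are in force throughout. Put $g_{n}(\omega_{k})=g(\omega_{k})1(\|k\|\le a)$ and
\[
K(u)=\sum_{k}g_{n}(\omega_{k})e^{i\omega_{k}'u},\qquad G=\sum_{k}|g_{n}(\omega_{k})|^{2},\qquad \tau^{2}=\frac1V+\frac{G}{n^{2}} .
\]
Then $\liminf G/V>0$, $G=O(a^{d})$ and
\begin{equation}\label{eq:pairs}
\tQ(g;r)=\frac1{n^{2}}\sum_{i\ne j}K(s_{i}-s_{j})e^{-i\omega_{r}'s_{j}}Z(s_{i})Z(s_{j}).
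\end{equation}
The next condition is used only to simplify the variance and to studentize.

\begin{assumption}\label{as:loc}
The function $g$ is real and even, and $\sum_{k}|g_{n}(\omega_{k+r})-g_{n}(\omega_{k})|^{2}=o(G)$ for every sequence $r=r_{n}$ with $\|r\|=o(\lambda)$.
\end{assumption}

Call $g$ Hermitian if $g(-\omega)=\overline{g(\omega)}$, so that $K$ is real. For such $g$ let $\bar g=\Re g_{*}$, which is the even part of $g_{*}$, and let $I(g)=(2\pi)^{-d}\int\bar gf$. Fix an even Schwartz probability density $\chi$ whose Fourier transform has compact support. Let $b_{g}^{\eps}$ be the real, even, $C_{c}^{\infty}$ function whose Fourier transform $\hat b^{\eps}_{g}$ is the convolution of $\bar g\,1(\|\omega\|\le1/\eps)$ with $\eps^{-d}\chi(\cdot/\eps)$. Put
\begin{equation}\label{eq:Sigma}
\xi_{g}^{\eps}(x)=Z(x)\,(b_{g}^{\eps}*Z)(x),\qquad \Sigma(g,g')=\lim_{\eps\to0}\int_{\R^{d}}\cov[\xi_{g}^{\eps}(0),\xi_{g'}^{\eps}(x)]\,dx .
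\end{equation}
We show below that the limit exists. For Gaussian fields it equals $2(2\pi)^{-d}\int\bar g\bar g'f^{2}$. In general a fourth order term is added, which is the usual integral of the trispectrum (the term $D_{1}$ of SR) when the trispectrum is integrable over the relevant frequencies.

Finally, if $\bar g\in L^{2}$ let $Y_{g}=Z(0)Z_{g}(0)$, where $Z_{g}$ is $Z$ filtered with the transfer function $\bar g$. If $\bar g\notin L^{2}$, let $Y_{g}$ be the constant $I(g)$. In both cases $\Ex Y_{g}=I(g)$.

\subsection{Examples}

Condition (G) includes long-range dependent fields, such as $c(u)=(1+u'u)^{-\gamma/2}$ with $d/2<\gamma\le d$. If $g\equiv1$ and $a_{*}=\infty$, then $\Sigma(g,g)=2\int c^{2}$, so the limiting variance needs $f\in L^{2}$. The mixing conditions in (M) hold if $\alpha(m;k,l)\le C(k+l)m^{-\gamma}$ with $\gamma>3d(4+\delta)/\delta$.

Since $h$ may vanish, the sampling region can have any shape. For the same reason, a frequency grid that is finer by a fixed factor is covered by enlarging $D$.

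For real even $g$, Assumption \ref{as:loc} holds by dominated convergence if $a_{*}<\infty$, or if $|g(\omega)|\le C(1+\|\omega\|)^{-p}$ with $p>d/2$. It also holds if $g$ is uniformly continuous and $G\asymp a^{d}$.

\section{A summary of the sampling properties of $\tQ(g;r)$}\label{sec:summary}

A sequence of centred variables $W$ with bounded variances is called \emph{asymptotically normal} if $\Ex e^{itW}-\exp(-t^{2}\var W/2)\to0$ for every $t$. If $\liminf\var W>0$, this is equivalent to $W/\sqrt{\var W}\Dcon\mathcal N(0,1)$. Joint asymptotic normality is defined through linear combinations.

\begin{theorem}[The range of the central limit theorem]\label{thm:range}\mbox{}
\begin{itemize}
\item[(i)] If $a^{d}/n^{2}\to0$, then for every $g$ and all fixed $r_{1},\ldots,r_{m}$, the real and imaginary parts of $\{\tQ(g;r_{j})-\Ex\tQ(g;r_{j})\}/\tau$ are jointly asymptotically normal.
\item[(ii)] If $|g(\omega)|\le C(1+\|\omega\|)^{-p}$ with $p>d/2$, and $\lambda^{d}/n^{2}\to0$, the same conclusion holds however large $a$ is.
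\item[(iii)] Let $g$ be real and even with $\Sigma(g,g)>0$. Suppose that for some lag $u_{0}$,
\begin{equation}\label{eq:peak}
\liminf a^{-d}|K(u_{0})|>0\qquad\text{and}\qquad P(Z(0)Z(u_{0})\ne0)>0 .
\end{equation}
Then $\var\,\tQ(g;0)\asymp\lambda^{-d}+a^{d}/n^{2}$, and
\[
\frac{\tQ(g;0)-\Ex\tQ(g;0)}{\sqrt{\var\,\tQ(g;0)}}\Dcon\mathcal N(0,1)\qquad\text{if and only if}\qquad\frac{a^{d}}{n^{2}}\to0 .
\]
\end{itemize}
\end{theorem}
{\bf PROOF} See Section \ref{app:range}. \hfill$\Box$

\vspace{2mm}
Condition (\ref{eq:peak}) holds with $u_{0}=0$ whenever $\inf g>0$. It holds for the covariance estimator $g(\omega)=\cos(u_{0}'\omega)$ unless $Z(0)Z(u_{0})=0$ almost surely. For such weights, asymptotic normality holds exactly when the variance tends to zero. In particular, on a bounded frequency grid it suffices that $n/\lambda^{d/2}\to\infty$, so the design may even become sparse.

Under Assumption \ref{as:loc}, Theorem \ref{thm:var} below gives
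\begin{equation}\label{eq:var0}
\var\,\tQ(g;0)=\frac{\mu_{4}\Sigma(g,g)}{\lambda^{d}}+\frac4n\big\{\mu_{3}\Ex Y_{g}^{2}-\mu_{2}^{2}I(g)^{2}\big\}+\frac{2\mu_{2}\theta_{n}}{n^{2}}+o(\tau^{2}),
\end{equation}
where $\theta_{n}=V^{-1}\int_{D}K(u)^{2}\,\Ex[Z(0)^{2}Z(u)^{2}]\,du$. The first term is the limiting variance in SR. For Gaussian fields $c(0)^{2}G\le\theta_{n}\le3c(0)^{2}G$, so the first term dominates exactly when $G\lambda^{d}/n^{2}\to0$, provided $\Sigma(g,g)>0$. For weights satisfying (\ref{eq:peak}) this means $(a\lambda)^{d}/n^{2}\to0$. SR imposes that restriction only for non-Gaussian fields, but it is needed for Gaussian fields too.

\begin{example}
Let $d=1$, let $h$ be uniform, let $Z$ be Gaussian with $c(u)=e^{-|u|}$, and take $g\equiv1$, $n\sim\lambda^{2}$ and $a\sim\lambda^{7/2}$. The hypotheses of Theorems 4.3(ii), 4.5 and 4.8 of SR hold. Here $K^{2}/(VG)$ is a Fej\'er kernel, so $\theta_{n}\sim3G\sim6a$. By Theorem \ref{thm:range} and (\ref{eq:var0}),
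\[
\lambda^{1/4}\{\tQ(1;0)-\Ex\tQ(1;0)\}\Dcon\mathcal N(0,12).
\]
Hence no centring makes $\lambda^{1/2}\tQ(1;0)$ tight. By Theorem \ref{thm:var} the same order arises for $r\ne0$. The extra variance comes from the terms in the square of (\ref{eq:pairs}) in which the same pair of locations occurs twice.
\end{example}

\section{Sampling properties of the general quadratic form}\label{sec:general}

Let $g_{1},\ldots,g_{L}$ be Hermitian functions satisfying Assumption \ref{as:g}, with kernels $K_{l}$. We now let $G$ be the sum of their $G$'s, and define $\tau$ accordingly. Let $w_{1},\ldots,w_{L},v$ be real measurable functions on $\R^{d}$ which may depend on $n$. They are uniformly bounded, and the Lipschitz constants of the $w_{l}$ tend to zero. Define
\begin{eqnarray*}
H(x,y)&=&\frac12\sum_{l=1}^{L}\{K_{l}(x-y)w_{l}(y)+K_{l}(y-x)w_{l}(x)\},\\
Q&=&\frac1{n^{2}}\sum_{i\ne j}H(s_{i},s_{j})Z(s_{i})Z(s_{j})+\frac1n\sum_{j}v(s_{j}).
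\end{eqnarray*}
Every complex $g$ equals $g_{1}+ig_{2}$ with $g_{1},g_{2}$ Hermitian. So by (\ref{eq:pairs}), every linear combination of real and imaginary parts of finitely many $\tQ(g;r)$, with $\|r\|=o(\lambda)$, has this form with $v=0$. We write $\av(u)=V^{-1}\int_{D}u$.

\subsection{The expectation and variance}

\begin{theorem}\label{thm:var}
The limit in (\ref{eq:Sigma}) exists. We have $\Ex Q=\sum_{l}I(g_{l})\av(h_{\lambda}^{2}w_{l})+\av(h_{\lambda}v)+o(1)$, $\var\,Q=O(\tau^{2})$ and
\begin{eqnarray}
\var\,Q&=&\frac1V\sum_{l,l'}\Sigma(g_{l},g_{l'})\,\av(h_{\lambda}^{4}w_{l}w_{l'})+\frac1n\var\Big[v(s_{1})+2h_{\lambda}(s_{1})\sum_{l}w_{l}(s_{1})Y_{g_{l}}\Big]\nonumber\\
&&+\frac2{n^{2}}\Ex\big[H(s_{1},s_{2})^{2}Z(s_{1})^{2}Z(s_{2})^{2}\big]+o(\tau^{2}).\label{eq:var}
\end{eqnarray}
If $L=1$ and Assumption \ref{as:loc} holds, the third term equals $2n^{-2}\theta_{n}\av(h_{\lambda}^{2}w_{1}^{2})+o(\tau^{2})$.
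\end{theorem}
{\bf PROOF} See Section \ref{app:main}. \hfill$\Box$

\begin{remark}[Centring]\label{rem:centre}
All our normal limits are centred at the mean. When $d=1$ and the bias bound in Theorem 4.2 of SR applies, the bias is $o(\tau)$, and $\Ex\tQ(g;0)$ may be replaced by $\mu_{2}I(g)$. When $d\ge2$ this replacement is not valid in general, because of the edge effect described by Guyon (1982). For example, take $h$ uniform, $c(u)=e^{-u'u}$, $g(\omega)=e^{-\omega'\omega}$, $a\sim\lambda^{2}$ and $n\sim\lambda^{d+1}$. Let $b>0$ have Fourier transform $g$. Poisson summation gives
\[
\Ex\tQ(g;0)=I(g)-\frac1\lambda\int(|u_{1}|+\cdots+|u_{d}|)\,b(u)c(u)\,du+o(1/\lambda),
\]
whereas $\tau\sim\lambda^{-d/2}$.
\end{remark}

\subsection{The limit law and asymptotic normality}

Put $\Psi(x)=e^{ix}-1-ix$, and let
\[
W=\frac{Q-\Ex Q}{\tau},\qquad X=\frac{2H(s_{1},s_{2})Z(s_{1})Z(s_{2})}{n^{2}\tau}.
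\]
Thus $X$ is the normalized contribution of one pair of locations, and $n^{2}\Ex X^{2}=O(1)$.

\begin{theorem}[Main theorem]\label{thm:law}
Uniformly for $t$ in bounded sets,
\begin{equation}\label{eq:law}
\Ex e^{itW}=\exp\Big\{-\frac{t^{2}}2\var\,W+\binom n2\Ex\Big[\Psi(tX)+\frac{t^{2}X^{2}}2\Big]\Big\}+o(1).
\end{equation}
Moreover, $W$ is asymptotically normal if and only if
\begin{equation}\label{eq:Lind}
n^{2}\,\Ex\big[X^{2}1(|X|>\eta)\big]\to0\qquad\text{for every }\eta>0 .
\end{equation}
\end{theorem}
{\bf PROOF} See Section \ref{app:main}. \hfill$\Box$

\vspace{2mm}
The proofs of Theorems \ref{thm:var} and \ref{thm:law} use (G) or (M) only through the three properties in Lemma \ref{lem:P}. The theorems therefore hold for any field with those properties.

\subsection{Limits beyond the normal range}

We identify the limits for $g\equiv1$, where the statistic is intended to estimate $\mu_{2}c(0)$. Let $\Sinc(y)=\prod_{i}\sin(y_{i})/y_{i}$.

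\begin{theorem}\label{thm:beyond}
Suppose that $\lambda^{d}/n^{2}\to0$.
\begin{itemize}
\item[(i)] If $(2a)^{d}/n^{2}\to\zeta\in(0,\infty)$, then $\tQ(1;0)-\mu_{2}c(0)$ converges in distribution to the non-Gaussian infinitely divisible law with characteristic function
\[
t\mapsto\exp\Big\{\frac{\mu_{2}}{2\zeta\pi^{d}}\int_{\R^{d}}\Ex\,\Psi\big(2\zeta tZ(0)^{2}\Sinc(y)\big)\,dy\Big\}.
\]
\item[(ii)] If $d=1$ and $a/n^{2}\to\infty$, then $\tQ(1;0)$ converges in distribution to the Cauchy law with centre $0$ and scale $2\mu_{2}c(0)/\pi$.
\end{itemize}
\end{theorem}
{\bf PROOF} See Section \ref{app:range}. \hfill$\Box$

\vspace{2mm}
In case (ii) the mean of the statistic still tends to $\mu_{2}c(0)$, but its limit law is symmetric about zero. For $d\ge2$ and $a^{d}/n^{2}\to\infty$, Theorem \ref{thm:range} rules out a normal limit after division by the standard deviation. We have not identified the limit under other normalizations.

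\section{A studentized $\tQ(g;0)$-statistic}\label{sec:student}

SR estimates the variance of $\tQ(g;0)$ from an orthogonal sample, consisting of $\tQ(g;r)$ at a few small $r\ne0$. In our setting there are two obstacles. For a non-uniform design these variables have non-zero means and are correlated. Also, unless $n\tau^{2}\to\infty$, they fail to reproduce the negative term in (\ref{eq:var0}).

We remove the first obstacle by using large, well separated values of $r$. The asymptotic independence of distant frequencies is due to Bandyopadhyay and Lahiri (2009), and its possible use here is suggested in a comment in the arXiv source file of SR. We remove the second by a correction involving $\hat\gamma(r)=n^{-1}\sum_{j}e^{-i\omega_{r}'s_{j}}$.

Fix $m\ge1$ and put $N_{\lambda}=\lfloor\lambda/\log\lambda\rfloor$. Draw $r_{1},\ldots,r_{m}$ uniformly from $\{r\in\Z^{d}:N_{\lambda}\le\|r\|\le2N_{\lambda}\}$, independently of each other and of the data. Define
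\[
T_{m}=\frac{\tQ(g;0)-\Ex\tQ(g;0)}{\big\{m^{-1}\sum_{j=1}^{m}|\tQ(g;r_{j})-2\tQ(g;0)\hat\gamma(r_{j})|^{2}\big\}^{1/2}} .
\]

\begin{theorem}\label{thm:t}
Suppose that Assumption \ref{as:loc} holds and that $\liminf\tau^{-2}\var\,\tQ(g;0)>0$. Suppose also that $\|h(\cdot+x)-h\|_{L^{2}(\R^{d})}\le C\|x\|^{\beta}$ for some $\beta>0$. If $\tQ(g;0)$ satisfies (\ref{eq:Lind}), in particular if $a^{d}/n^{2}\to0$, then $T_{m}\Dcon t_{2m}$.
\end{theorem}
{\bf PROOF} See Section \ref{app:t}. \hfill$\Box$

\vspace{2mm}
The condition on $h$ allows jumps. For example, it holds for every bounded density of bounded variation. By (\ref{eq:var0}), the variance condition holds for every Gaussian field for which $fg_{*}$ is not almost everywhere zero. The procedure requires no knowledge of $h$, of $\beta$, or of which term in (\ref{eq:var0}) dominates. Its target is the mean, as discussed in Remark \ref{rem:centre}.

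\appendix
\section{Appendix}

The letter $C$ denotes a generic constant. For functions, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^{2}(D)$ unless stated otherwise. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{HS}$ the Hilbert--Schmidt norm. Functions also act as multiplication operators. We put $e_{\omega}(x)=e^{i\omega'x}1_{D}(x)$ and $[z]_{M}=\max(-M,\min(z,M))$. We often use $|\Psi(x)|\le x^{2}/2$ and $|\Psi'(x)|\le|x|$.

Let $\mathcal C=(2\pi)^{-d}\int f(\omega)\,e_{\omega}\otimes e_{\omega}\,d\omega$ be the covariance operator of $Z$ on $L^{2}(D)$. If $f\in L^{2}$, then $\|\mathcal C\|_{HS}^{2}\le V\int c^{2}$. Splitting $f=\min(f,M)+(f-M)_{+}$ gives
\begin{equation}\label{eq:split}
\mathcal C=\mathcal C_{1}+\mathcal C_{2},\qquad\|\mathcal C_{1}\|\le M,\qquad\|\mathcal C_{2}\|_{HS}^{2}\le V\eta_{M},\qquad\lim_{M\to\infty}\eta_{M}=0 .
\end{equation}

\subsection{Three properties of the field}

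Let $\square_{j}=j+[0,1)^{d}$, and let $Z_{j}\in L^{2}(\square_{j})$ be the restriction of $Z$. Call a four-linear form $T$ on $L^{2}(\square_{j_{1}})\times\cdots\times L^{2}(\square_{j_{4}})$ \emph{admissible} if, for each of the three pairings $\pi=\{\{p,q\},\{p',q'\}\}$ of $\{1,2,3,4\}$,
\[
T(z_{1},\ldots,z_{4})=\langle F(z_{p},z_{q}),F'(z_{p'},z_{q'})\rangle
\]
for some bilinear maps $F,F'$ of norm at most one into a separable Hilbert space. Let $T_{\pi}$ be $T(Z_{j_{1}},\ldots,Z_{j_{4}})$ with the arguments $p',q'$ taken from an independent copy of $Z$. Define
\[
\cum\,T=\Ex T(Z_{j_{1}},\ldots,Z_{j_{4}})-\sum_{\pi}\Ex T_{\pi},\qquad\kappa(j_{1},\ldots,j_{4})=\sup_{T\text{ admissible}}|\cum\,T| .
\]

\begin{lemma}\label{lem:P}
Let $b_{1},\ldots,b_{L}$ be real, even, $C_{c}^{\infty}$ functions. Put $\xi_{l}=Z\cdot(b_{l}*Z)$ and $\mathbf Z=(Z,b_{1}*Z,\ldots,b_{L}*Z)$. Under Assumption \ref{as:Z} the following hold.
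\begin{itemize}
\item[(P1)] $f\in L^{2}$ and $\sum_{j_{2},j_{3},j_{4}}\kappa(0,j_{2},j_{3},j_{4})<\infty$.
\item[(P2)] There is a bounded function $\varrho(m)\downarrow0$ such that
\[
|\cov[F(\mathbf Z(x_{1}),\mathbf Z(x_{2})),F'(\mathbf Z(x_{3}),\mathbf Z(x_{4}))]|\le\varrho(\mathrm{dist}(\{x_{1},x_{2}\},\{x_{3},x_{4}\}))
\]
for all $1$-Lipschitz functions $F,F'$ bounded by $1$.
\item[(P3)] The functions $\cov[\xi_{l}(0),\xi_{l'}(\cdot)]$ are integrable. For uniformly bounded real functions $u_{l}$, which may depend on $n$, the variable $V^{-1/2}\sum_{l}\int_{D}u_{l}(\xi_{l}-\Ex\xi_{l})$ is asymptotically normal.
\end{itemize}
\end{lemma}
{\bf PROOF} \emph{Case (G).} Here $\kappa=0$. The Gaussian interpolation formula bounds the covariance in (P2) by a constant times the largest covariance between coordinates of the two groups. This tends to zero by the Riemann--Lebesgue lemma. Next,
\[
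\cov[\xi_{l}(0),\xi_{l'}(\cdot)]=c\cdot(b_{l}*b_{l'}*c)+(b_{l}*c)(b_{l'}*c),
\]
which is integrable because $c\in L^{2}$. The variable in (P3) is $V^{-1/2}(\langle Z,AZ\rangle-\Ex\langle Z,AZ\rangle)$ on a slightly larger cube, with $A$ symmetric and $\|A\|\le C$. It therefore has the law of $V^{-1/2}\sum_{i}\sigma_{i}(N_{i}^{2}-1)$, where the $N_{i}$ are iid standard normal and the $\sigma_{i}$ are the eigenvalues of $\mathcal C^{1/2}A\mathcal C^{1/2}$. We have $\sum\sigma_{i}^{2}=O(V)$, and $\max|\sigma_{i}|=o(V^{1/2})$ by (\ref{eq:split}). This gives asymptotic normality.

\emph{Case (M).} We use the covariance inequality of Dehling and Philipp (1982). If $\xi$ and $\xi'$ take values in a separable Hilbert space, their $\sigma$-fields have strong mixing coefficient $\alpha$, and $1/p+1/q<1$, then
\begin{equation}\label{eq:DP}
|\Ex\langle\xi,\xi'\rangle-\langle\Ex\xi,\Ex\xi'\rangle|\le15\,\alpha^{1-1/p-1/q}(\Ex\|\xi\|^{p})^{1/p}(\Ex\|\xi'\|^{q})^{1/q}.
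\end{equation}
Its scalar case gives $c\in L^{1}\cap L^{\infty}$, hence $f\in L^{2}$. It also gives (P2) and the integrability in (P3).

Suppose that the four cubes split into two groups at distance $m$, and put $\alpha_{m}=\alpha(m;3,3)^{\delta/(4+\delta)}$. Suppose that a pair of $\pi$ meets both groups. Conditionally on the other pair, $T_{\pi}$ is a bounded bilinear form in two centred vectors, so $|\Ex T_{\pi}|\le C\alpha_{m}$ by (\ref{eq:DP}). If the groups have sizes $1$ and $3$, this covers every $\pi$. In that case $T$ is the inner product of the isolated centred vector with a trilinear function of the others, so $|\Ex T|\le C\alpha_{m}$ as well. If both groups have size $2$, one pairing $\pi$ remains, and admissibility and (\ref{eq:DP}) give $|\Ex T-\Ex T_{\pi}|\le C\alpha_{m}$. Thus $\kappa\le C\alpha_{m}$. There are $O(R^{3d-1})$ sets $\{0,j_{2},j_{3},j_{4}\}$ of diameter $R$, and each has a split with $m\ge R/3-1$. This proves (P1).

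For the normality in (P3) we follow the argument of Bolthausen (1982). By (\ref{eq:DP}), replacing $\xi_{l}$ by $[\xi_{l}]_{M}$ changes the variable by an amount that tends to zero in $L^{2}$ as $M\to\infty$, uniformly in $n$. So it suffices to treat $S=V^{-1/2}\sum_{j}X_{j}$, with $O(V)$ bounded centred terms, each determined by $Z$ on at most $k$ cubes within distance $k$ of $\square_{j}$. As above, the covariances and fourth cumulants of the $X_{j}$ are uniformly summable.

Fix $\eta>0$, and put $m=\lceil(\eta V^{1/2})^{1/d}\rceil$,
\[
S_{j}=V^{-1/2}\sum_{\|i-j\|\le m}X_{i},\qquad\Gamma=V^{-1/2}\sum_{j}X_{j}S_{j}.
\]
Then $\Ex\Gamma=\var\,S+o(1)$, and both $\var\,\Gamma$ and $\Ex S_{j}^{2}$ are $O(m^{d}/V)$. Let $\varphi(t)=\Ex e^{itS}$, and expand $e^{itS}=e^{it(S-S_{j})}+itS_{j}e^{itS}+O(t^{2}S_{j}^{2})$. Uniformly for bounded $t$,
\[
\varphi'(t)=iV^{-1/2}\sum_{j}\Ex[X_{j}e^{itS}]=-t\,\Ex[\Gamma e^{itS}]+O\big(V^{1/2}\alpha(m-2k-1;k,CV)+m^{d}V^{-1/2}\big).
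\]
Since $V\le\eta^{-2}m^{2d}$, the first error tends to zero by (M). The second is $O(\eta)$. Hence $\varphi'(t)+t\varphi(t)\var\,S\to0$ locally uniformly. Solving this differential equation proves (P3). \hfill$\Box$

\subsection{Bounds for quadratic forms}

For a bounded real operator $A$ on $L^{2}(D)$, put $\nu_{A}(\omega)=V^{-1}\|Ae_{\omega}\|^{2}\le\|A\|^{2}$ and $\mathcal N(A)=\int\nu_{A}(\omega)e^{-\|\omega\|}d\omega$. Let $\|A\|_{2\to\infty}$ be the norm of $A$ as a map from $L^{2}$ to $L^{\infty}$.

\begin{lemma}\label{lem:quad}
Suppose that (P1) holds and $\lambda\ge1$.
\begin{itemize}
\item[(i)] $\var\langle Z,AZ\rangle\le C\|A\|^{2}V$.
\item[(ii)] $\Ex\int_{D}(AZ)^{4}\le C\|A\|^{2}\|A\|_{2\to\infty}^{2}V$.
\item[(iii)] If $A=A_{n}$ has bounded norm and $\mathcal N(A)\to0$, then $\Ex\|AZ\|^{2}+\var\langle Z,AZ\rangle=o(V)$.
\end{itemize}
\end{lemma}
{\bf PROOF} Cut $Z1_{D}$ into its $O(V)$ pieces on the unit cubes, which we again call $Z_{j}$. Then
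\begin{equation}\label{eq:varA}
\var\langle Z,AZ\rangle=\tr(A\mathcal CA^{*}\mathcal C)+\tr(A\mathcal CA\mathcal C)+\sum_{j_{1},\ldots,j_{4}}\cum\,T,
\end{equation}
where $T=\langle z_{1},Az_{2}\rangle\langle z_{3},Az_{4}\rangle$. The form $T/\|A\|^{2}$ is admissible, because
\[
T=\langle z_{1}\otimes z_{3},Az_{2}\otimes Az_{4}\rangle=\langle z_{1}\otimes Az_{4},Az_{2}\otimes z_{3}\rangle .
\]
The first trace equals $\|\mathcal C^{1/2}A\mathcal C^{1/2}\|_{HS}^{2}$, so it dominates the second. It is at most $\|A\|^{2}\|\mathcal C\|_{HS}^{2}$. This proves (i).

For (ii), write $Au(x)=\langle A_{x},u\rangle$ with $\|A_{x}\|\le\|A\|_{2\to\infty}$. Then
\[
\Ex\int_{D}(AZ)^{4}=3\int_{D}\langle A_{x},\mathcal CA_{x}\rangle^{2}dx+\sum_{j_{1},\ldots,j_{4}}\cum\,T',\qquad T'=\int_{D}\prod_{i=1}^{4}Az_{i} .
\]
The first integral on the right is at most $\|A\|_{2\to\infty}^{2}\|A\mathcal C\|_{HS}^{2}$. Since $\|Az\cdot Az'\|\le\|A\|\|A\|_{2\to\infty}\|z\|\|z'\|$, the form $T'/(\|A\|\|A\|_{2\to\infty})^{2}$ is admissible. This proves (ii).

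In (iii) we have $\int\phi\,\nu_{A}\to0$ for every integrable $\phi$. Hence $\Ex\|AZ\|^{2}=V(2\pi)^{-d}\int f\nu_{A}=o(V)$. By (\ref{eq:split}), the first trace in (\ref{eq:varA}) is at most $M\Ex\|AZ\|^{2}+CV\eta_{M}^{1/2}$. So both traces are $o(V)$.

By stationarity we may shift all the cubes by any $y\in[0,1)^{d}$. The average over $y$ of $\sum_{j}\Ex\|AZ_{j}\|^{2}$ is $V(2\pi)^{-d}\int f^{\square}\nu_{A}$, where $f^{\square}\in L^{1}$ is the spectral density of the covariance $c(u)\prod_{i}(1-|u_{i}|)_{+}$. So we can choose the shift with $\sum_{j}\Ex\|AZ_{j}\|^{2}=o(V)$. Since $\|AZ_{j}\|\le C\|Z_{j}\|$ and the $\|Z_{j}\|^{4}$ are uniformly integrable, also $\sum_{j}\Ex\|AZ_{j}\|^{4}=o(V)$. H\"older's inequality gives $|\cum\,T|\le C(\Ex\|AZ_{j_{2}}\|^{4})^{1/4}$. Therefore, for each fixed $R$, the terms of (\ref{eq:varA}) whose indices have diameter at most $R$ sum to $o(V)$. By (P1), the other terms sum to at most $V$ times a quantity that tends to zero as $R\to\infty$. \hfill$\Box$

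\subsection{A lemma on $U$-statistics}

\begin{lemma}\label{lem:U}
Let $s_{1},\ldots,s_{n}$ be iid with law $\Pl$. Let $\ell$ be real, with $\int\ell\,d\Pl=0$ and $|\ell|\le Bn^{-1/2}$. Let $\phi$ be real and symmetric, with $\int\phi(x,y)\Pl(dx)=0$ and $\int\phi(x,y)^{2}\Pl(dx)\le B/n^{2}$ for all $y$. Write $\|\phi\|$ for the norm of the integral operator with kernel $\phi$ on $L^{2}(\Pl)$. Then
\[
\Big|\Ex\exp\Big\{i\sum_{j}\ell(s_{j})+i\sum_{j<j'}\phi(s_{j},s_{j'})\Big\}-\exp\Big\{-\frac n2\Ex\ell^{2}+\binom n2\Ex\Psi(\phi)\Big\}\Big|\le C_{B}\big(n^{-1/2}+n\|\phi\|\big),
\]
where $\Ex\ell^{2}=\Ex\ell(s_{1})^{2}$ and $\Ex\Psi(\phi)=\Ex\Psi(\phi(s_{1},s_{2}))$.
\end{lemma}
{\bf PROOF} Put $\rho(y)=\int\Psi(\phi(x,y))\Pl(dx)$, and define $\eta$ by $e^{i\phi(x,y)}=1+\rho(y)+\eta(x,y)$. Then
\[
|\rho|\le\frac B{n^{2}},\qquad|1+\rho|\le1,\qquad\int\eta(x,y)\Pl(dx)=0,\qquad\int|\eta(x,y)|^{2}\Pl(dx)\le\frac B{n^{2}}.
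\]
Schur's test applied to $\eta-i\phi=\Psi(\phi)-\rho(y)$ gives $\|\eta\|\le\|\phi\|+B/n^{2}$. For $0\le p<n$, expand
\[
\int e^{i\ell(y)}\prod_{j\le p}e^{i\phi(s_{j},y)}\Pl(dy)=\sum_{k=0}^{p}\Delta_{k},\qquad\Delta_{k}=\sum_{|S|=k}\int u_{k}(y)\prod_{j\in S}\eta(s_{j},y)\Pl(dy).
\]
Here $S\subset\{1,\ldots,p\}$ and $u_{k}=e^{i\ell}(1+\rho)^{p-k}$, so $|u_{k}|\le1$. Terms with different $S$ are orthogonal. We bound the $\Delta_{k}$ in turn.

For $k\ge3$ we have $\Ex|\Delta_{k}|^{2}\le(B/n)^{k}/k!$. These terms have total $L^{2}$ norm $O(n^{-3/2})$.

For $k=2$, the kernel $\int u_{2}(y)\eta(x,y)\eta(x',y)\Pl(dy)$ has Hilbert--Schmidt norm at most $\|\eta\|B^{1/2}/n$. Hence $\Delta_{2}$ has $L^{2}$ norm $O(\|\eta\|)$.

For $k=1$, note that $u_{1}-1=O(n^{-1/2})$ and $\int\eta(x,y)\Pl(dy)=\rho(x)-\int\rho\,d\Pl=O(n^{-2})$. Hence $\Delta_{1}$ has $L^{2}$ norm $O(\|\eta\|+n^{-3/2})$.

Finally, Taylor expansion gives $\Delta_{0}=z_{p}+O(n^{-3/2})$, where $z_{p}=\exp\{-\Ex\ell^{2}/2+p\,\Ex\Psi(\phi)\}$ and $|z_{p}|\le1$.

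Let $\varphi_{p}$ be the first expectation in the lemma with the sums restricted to $s_{1},\ldots,s_{p}$. Conditioning on these variables gives $\varphi_{p+1}=z_{p}\varphi_{p}+O(n^{-3/2}+\|\phi\|)$. Iterating from $p=0$ to $n-1$ proves the lemma. \hfill$\Box$

\subsection{Proof of Theorems \ref{thm:var} and \ref{thm:law}}\label{app:main}

We repeatedly use
\begin{equation}\label{eq:tau}
V\tau^{2}\ge1,\qquad n^{2}\tau^{2}\ge G\to\infty,\qquad n\tau^{2}\ge2(G/V)^{1/2}\ge1/C .
\end{equation}

\subsubsection*{Step 1: decomposition}

Let $B_{l}u(y)=V^{-1}\int_{D}K_{l}(x-y)u(x)dx$. The functions $e_{\omega_{k}}$ are eigenfunctions of $B_{l}$ and $B_{l}^{*}$, with eigenvalues $g_{l,n}(-\omega_{k})$ and $g_{l,n}(\omega_{k})$ respectively. The operator $\mathcal H=\frac12\sum_{l}(w_{l}B_{l}+B_{l}^{*}w_{l})$ has kernel $H/V$. With $\bar K(u)=C\sum_{l}(|K_{l}(u)|+|K_{l}(-u)|)$, Parseval's identity gives
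\begin{equation}\label{eq:H}
\|\mathcal H\|\le C,\qquad|H(x,y)|\le\bar K(x-y),\qquad\int_{[-\lambda,\lambda]^{d}}\bar K^{2}\le CVG .
\end{equation}
In particular $\|\mathcal H\|_{2\to\infty}^{2}\le CG/V$.

Let $\Pl$ be the law of $s_{1}$, and put $\Phi(x,y)=H(x,y)Z(x)Z(y)$. Its Hoeffding components given $Z$ are
\[
\Phi_{1}=Z\cdot\mathcal Hh_{\lambda}Z,\qquad\Phi_{0}=V^{-1}\langle Z,h_{\lambda}\mathcal Hh_{\lambda}Z\rangle,\qquad\Phi_{2}(x,y)=\Phi(x,y)-\Phi_{1}(x)-\Phi_{1}(y)+\Phi_{0}.
\]
With $c_{n}=1-1/n$ and $\psi=v+2c_{n}\Phi_{1}$, we have $Q=U_{0}+U_{1}+U_{2}$, where
\[
U_{0}=c_{n}\Phi_{0}+\int v\,d\Pl,\qquad U_{1}=\frac1n\sum_{j}\Big\{\psi(s_{j})-\int\psi\,d\Pl\Big\},\qquad U_{2}=\frac2{n^{2}}\sum_{j<j'}\Phi_{2}(s_{j},s_{j'}).
\]
These three terms are uncorrelated. Lemma \ref{lem:quad}(i,ii) and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:crude}
\var\,U_{0}\le C/V,\qquad\Ex\Phi_{1}(s_{1})^{2}\le C(G/V)^{1/2}.
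\end{equation}
Also $\Ex\Phi(s_{1},s_{2})^{2}\le CG$, and $\Ex\Phi_{2}^{2}=\Ex\Phi^{2}-2\Ex\Phi_{1}^{2}+\Ex\Phi_{0}^{2}=\Ex\Phi^{2}+o(G)$. Hence $\var\,Q=O(\tau^{2})$ and
\begin{equation}\label{eq:U2}
\var\,U_{2}=\frac{2}{n^{2}}\Ex\Phi(s_{1},s_{2})^{2}+o(\tau^{2})=\tau^{2}\Big\{\binom n2\Ex X^{2}+o(1)\Big\}.
\end{equation}

\subsubsection*{Step 2: approximation by a local operator}

Let $u$ be $h_{\lambda}$ or $h_{\lambda}w_{l}$. Translation is continuous in $L^{2}$, and the Lipschitz constant of $w_{l}$ tends to zero. Therefore
\begin{equation}\label{eq:slow}
V^{-1}\int_{\R^{d}}|u(x+y)-u(x)|^{2}dx\to0\qquad\text{for each }y .
\end{equation}
Fix $\omega$, and put $p_{k}=V^{-2}|\langle ue_{\omega},e_{\omega_{k}}\rangle|^{2}$. Parseval's identity on the torus $D$ and (\ref{eq:slow}) give $\sum_{k}|e^{i(\omega_{k}-\omega)'y}-1|^{2}p_{k}\to0$, since wrapping around affects only a set of volume $o(V)$. Averaging over $\|y\|\le2/\eta$ gives
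\begin{equation}\label{eq:conc}
\sum_{\|\omega_{k}-\omega\|>\eta}p_{k}\to0\qquad\text{for each }\eta>0 .
\end{equation}
Suppose that every $g_{l}$ is continuous at $\pm\omega$ and that $\|\omega\|\ne a_{*}$. By (\ref{eq:conc}), $B_{l}$ and $B_{l}^{*}$ act on $ue_{\omega}$ as multiplication by $g_{l,*}(-\omega)$ and $g_{l,*}(\omega)$, up to errors of squared norm $o(V)$. Thus, for almost every $\omega$,
\begin{equation}\label{eq:symbol}
\Big\|\mathcal Hh_{\lambda}e_{\omega}-h_{\lambda}\sum_{l}w_{l}\bar g_{l}(\omega)e_{\omega}\Big\|^{2}=o(V).
\end{equation}

Write $b_{l}^{\eps}$ and $\xi_{l}^{\eps}$ for $b_{g_{l}}^{\eps}$ and $\xi_{g_{l}}^{\eps}$. The functions $\hat b_{l}^{\eps}$ are uniformly bounded and tend to $\bar g_{l}$ locally in $L^{2}$. Convergence of Riemann sums gives $\int(b_{l}^{\eps})^{2}\le2G/V$ for $n\ge n_{0}(\eps)$. Let $h^{\circ}$ be $h_{\lambda}$ set to zero within the support radius of the $b_{l}^{\eps}$ from the boundary of $D$. Define
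\[
\mathcal L^{\eps}u=h^{\circ}\sum_{l}w_{l}\,(b_{l}^{\eps}*u),\qquad\mathcal R^{\eps}=\mathcal Hh_{\lambda}-\mathcal L^{\eps}.
\]
For $n\ge n_{0}(\eps)$ we have $\|\mathcal R^{\eps}\|\le C$ and $\|\mathcal R^{\eps}\|_{2\to\infty}^{2}\le CG/V$, with $C$ independent of $\eps$. By (\ref{eq:symbol}),
\[
\limsup_{n}\nu_{\mathcal R^{\eps}}(\omega)\le C\sum_{l}|\bar g_{l}(\omega)-\hat b_{l}^{\eps}(\omega)|^{2}\quad\text{for almost every }\omega .
\]
So $\lim_{\eps}\limsup_{n}\mathcal N(\mathcal R^{\eps})=0$, and the same holds for $h_{\lambda}\mathcal R^{\eps}$. Lemma \ref{lem:quad}(iii), applied along diagonal sequences $(\eps_{i},n_{i})$, now gives
\begin{equation}\label{eq:R}
\lim_{\eps\to0}\limsup_{n}V^{-1}\big\{\Ex\|\mathcal R^{\eps}Z\|^{2}+\var\langle Z,h_{\lambda}\mathcal R^{\eps}Z\rangle\big\}=0 .
\end{equation}

\subsubsection*{Step 3: the terms $U_{0}$ and $U_{1}$}

Put
\[
U_{0}^{\eps}=V^{-1}\langle Z,h_{\lambda}\mathcal L^{\eps}Z\rangle=V^{-1}\sum_{l}\int_{D}h_{\lambda}h^{\circ}w_{l}\xi_{l}^{\eps},\qquad\psi^{\eps}=v+2h^{\circ}\sum_{l}w_{l}\xi_{l}^{\eps},
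\]
and let $U_{1}^{\eps}$ be $U_{1}$ with $\psi^{\eps}$ in place of $\psi$. For every $M$ and $n\ge n_{0}(\eps)$, Lemma \ref{lem:quad}(ii) gives
\[
\Ex\int(Z\cdot\mathcal R^{\eps}Z)^{2}d\Pl\le CM^{2}V^{-1}\Ex\|\mathcal R^{\eps}Z\|^{2}+C\big(\Ex[Z(0)^{4}1(|Z(0)|>M)]\big)^{1/2}(G/V)^{1/2}.
\]
Divide by $n\tau^{2}$ and use (\ref{eq:tau}) and (\ref{eq:R}). Let $n\to\infty$, then $\eps\to0$, then $M\to\infty$. The factor $c_{n}$ is negligible by (\ref{eq:crude}), and we obtain
\begin{equation}\label{eq:U01}
\lim_{\eps\to0}\limsup_{n}\big\{V\var(U_{0}-U_{0}^{\eps})+\tau^{-2}\var(U_{1}-U_{1}^{\eps})\big\}=0 .
\end{equation}
The formula for $\Ex Q$ follows from (\ref{eq:R}), because $\Ex\xi_{l}^{\eps}(0)\to I(g_{l})$.

Let $\Sigma_{ll'}^{\eps}$ denote the integral in (\ref{eq:Sigma}). By (P3), (\ref{eq:slow}) and dominated convergence,
\[
V\var\,U_{0}^{\eps}=\sum_{l,l'}\Sigma_{ll'}^{\eps}\,\av(h_{\lambda}^{4}w_{l}w_{l'})+o(1).
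\]
Take $h$ uniform and the $w_{l}$ constant. Then (\ref{eq:U01}) shows that $(\sum_{l,l'}\Sigma^{\eps}_{ll'}w_{l}w_{l'})^{1/2}$ is a Cauchy family as $\eps\to0$. By polarization the limit in (\ref{eq:Sigma}) exists. For general $h$ and $w_{l}$, it follows that $\var\,U_{0}$ equals the first term of (\ref{eq:var}) up to $o(1/V)$.

Next, $n\var\,U_{1}^{\eps}=\var\,\psi^{\eps}(s_{1})+o(1)$, because $\var\int\psi^{\eps}d\Pl=4\var\,U_{0}^{\eps}\to0$. By stationarity, each $\xi_{l}^{\eps}(s_{1})$ in $\psi^{\eps}(s_{1})$ may be replaced by $\xi_{l}^{\eps}(0)$. Apply Lemma \ref{lem:quad}(ii) to a convolution operator and let $\lambda\to\infty$. This gives
\[
\Ex(b*Z)(0)^{4}\le C\sup|\hat b|^{2}\int b^{2}\qquad\text{for real }b\in C_{c}^{\infty}.
\]
Hence $\xi_{l}^{\eps}(0)\to Y_{g_{l}}$ in $L^{2}$ whenever $\bar g_{l}\in L^{2}$. If this holds for all $l$, then (\ref{eq:U01}) identifies $\var\,U_{1}$ with the second term of (\ref{eq:var}) up to $o(\tau^{2})$. Otherwise $G/V\to\infty$, so $1/n=o(\tau^{2})$ by (\ref{eq:tau}). In that case that term and $\var\,U_{1}$ are both $o(\tau^{2})$. Together with (\ref{eq:U2}), this proves (\ref{eq:var}).

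Now suppose that $L=1$ and Assumption \ref{as:loc} holds. The sum in that assumption equals $V^{-1}\int_{D}K(u)^{2}|e^{i\omega_{r}'u}-1|^{2}du$. For $u\in D$ with $\|u\|>R$, the average of $|e^{i\omega_{r}'u}-1|^{2}$ over $\|r\|\le\lceil\lambda/R\rceil$ is at least $1$. By a diagonal argument,
\[
\lim_{R\to\infty}\limsup_{n}\frac1{VG}\int_{D\cap\{\|u\|>R\}}K^{2}=0 .
\]
Moreover $\Ex\Phi^{2}=V^{-1}\int_{[-\lambda,\lambda]^{d}}K(u)^{2}\Ex[Z(0)^{2}Z(u)^{2}]\,q_{n}(u)\,du$, where
\[
q_{n}(u)=\frac1{4V}\int\{w_{1}(y)+w_{1}(y+u)\}^{2}h_{\lambda}(y)h_{\lambda}(y+u)\,dy
\]
is bounded. Uniformly for $\|u\|\le R$ we have $q_{n}(u)=\av(h_{\lambda}^{2}w_{1}^{2})+o(1)$. Within distance $R$ of the non-zero points of $\lambda\Z^{d}$, $q_{n}$ is uniformly $o(1)$. Since $K$ is periodic, this completes the proof of Theorem \ref{thm:var}.

\subsubsection*{Step 4: the term $U_{2}$}

This step uses only (\ref{eq:H}), (P2) and $n^{2}\tau^{2}\ge G\to\infty$. Let a superscript $M$ indicate that $Z$ is replaced by $[Z]_{M}$. By (\ref{eq:H}),
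\begin{equation}\label{eq:trunc}
\tau^{-2}\Ex(U_{2}-U_{2}^{M})^{2}+n^{2}\Ex(X-X^{M})^{2}\le C\{\Ex(Z(0)-[Z(0)]_{M})^{4}\}^{1/2}.
\end{equation}
Fix $t$ and $M$, on which constants may now depend, and condition on $Z$. Put $\phi=2t\Phi_{2}^{M}/(n^{2}\tau)$. By (\ref{eq:H}) and Jensen's inequality,
\[
\sup_{y}\int\phi(x,y)^{2}\Pl(dx)\le\frac{CG}{n^{4}\tau^{2}}\le\frac C{n^{2}}.
\]
On $L^{2}(\Pl)$, the operator with kernel $\Phi^{M}$ has norm at most $C\|\mathcal H\|$. The operator with kernel $\Phi_{2}^{M}$ is its compression to the orthogonal complement of the constants. Therefore
\[
n\|\phi\|\le C/(n\tau)\to0,\qquad\int(\Phi_{1}^{M})^{2}d\Pl\le C .
\]
The second bound gives $n^{2}\Ex[(\phi(s_{1},s_{2})-tX^{M})^{2}\mid Z]\le C/(n^{2}\tau^{2})\to0$. Since $|\Psi'(x)|\le|x|$, it follows that $\binom n2\Ex[\Psi(\phi)\mid Z]=\Lambda+o(1)$, where $\Lambda=\binom n2\Ex[\Psi(tX^{M})\mid Z]$.

We show that $\Lambda$ concentrates. Write $\Lambda=\int_{[-\lambda,\lambda]^{d}}\Lambda(u)\,du$, with
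\[
\Lambda(u)=\binom n2\frac1{V^{2}}\int h_{\lambda}(y)h_{\lambda}(y+u)\,\Psi\Big(\frac{2tH(y+u,y)}{n^{2}\tau}[Z(y+u)]_{M}[Z(y)]_{M}\Big)dy .
\]
As a function of $(Z(y),Z(y+u))$, the integrand has supremum and Lipschitz constant at most $C\bar K(u)^{2}/(n^{4}\tau^{2})$. The distance between $\{y,y+u\}$ and $\{y',y'+u\}$ is the minimum of $\|y-y'\|$ and $\|y-y'\pm u\|$. The integral of $\varrho$ of this distance over $y,y'\in D$ is $o(V^{2})$, uniformly in $u$. So (P2) and Minkowski's inequality give
\[
(\Ex|\Lambda-\Ex\Lambda|^{2})^{1/2}\le o(1)\int_{[-\lambda,\lambda]^{d}}\frac{\bar K(u)^{2}}{Vn^{2}\tau^{2}}\,du=o(1).
\]
Thus $\phi$ satisfies the conditions of Lemma \ref{lem:U}, with $n\|\phi\|\to0$, and
\begin{equation}\label{eq:Lambda}
\binom n2\Ex[\Psi(\phi)\mid Z]=\binom n2\Ex\Psi(tX^{M})+o_{P}(1).
\end{equation}

\subsubsection*{Step 5: conclusion}

Define $\psi^{\eps,M}$ and $U_{1}^{\eps,M}$ by replacing $\xi_{l}^{\eps}$ with $[Z]_{M}[b_{l}^{\eps}*Z]_{M}$. For fixed $\eps$, (\ref{eq:tau}) shows that $\tau^{-2}\var(U_{1}^{\eps}-U_{1}^{\eps,M})\to0$ as $M\to\infty$, uniformly in $n$. Put
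\[
\ell=\frac t{n\tau}\Big(\psi^{\eps,M}-\int\psi^{\eps,M}d\Pl\Big).
\]
Then $|\ell|\le Cn^{-1/2}$ by (\ref{eq:tau}). By (P2), both $\int\psi^{\eps,M}d\Pl$ and $\int(\psi^{\eps,M})^{2}d\Pl$ have variance tending to zero. Hence $n\int\ell^{2}d\Pl=t^{2}\tau^{-2}\var\,U_{1}^{\eps,M}+o_{P}(1)$. Lemma \ref{lem:U} and (\ref{eq:Lambda}) now give
\[
\Ex\big[e^{it(U_{1}^{\eps,M}+U_{2}^{M})/\tau}\mid Z\big]=\exp\Big\{-\frac{t^{2}\var\,U_{1}^{\eps,M}}{2\tau^{2}}+\binom n2\Ex\Psi(tX^{M})\Big\}+o_{P}(1).
\]
The main term on the right is deterministic, and both sides are bounded. Multiply by $\exp\{it(U_{0}^{\eps}-\Ex U_{0}^{\eps})/\tau\}$, which is a function of $Z$, and take expectations using (P3). Then let $M\to\infty$ and $\eps\to0$, using (\ref{eq:trunc}) and (\ref{eq:U01}). We obtain
\[
\Ex e^{itW}=\exp\Big\{-\frac{t^{2}}{2\tau^{2}}(\var\,U_{0}+\var\,U_{1})+\binom n2\Ex\Psi(tX)\Big\}+o(1).
\]
By (\ref{eq:U2}) this is (\ref{eq:law}). Both characteristic functions are Lipschitz on bounded sets, uniformly in $n$, so the convergence is locally uniform.

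Condition (\ref{eq:Lind}) implies asymptotic normality, because $|\Psi(x)+x^{2}/2|\le\min(|x|^{3},x^{2})$. Conversely, suppose that $W$ is asymptotically normal. Taking moduli in (\ref{eq:law}) gives $n^{2}\Ex[\cos(tX)-1+t^{2}X^{2}/2]\to0$ for every $t$. The function $\cos x-1+x^{2}/2$ is non-negative, and is at least $x^{2}/4$ for $|x|\ge3$. Taking $t=3/\eta$ gives (\ref{eq:Lind}). \hfill$\Box$

\subsection{Proof of Theorems \ref{thm:range} and \ref{thm:beyond}}\label{app:range}

The density of $s_{1}-s_{2}$ is $V^{-1}q(\cdot/\lambda)$, where $q(y)=\int h(x)h(x+y)dx$. The function $q$ is bounded and continuous, with $q(0)=\mu_{2}$ and $q(j)=0$ for $j\in\Z^{d}\setminus\{0\}$.

\vspace{2mm}
\noindent{\bf PROOF of Theorem \ref{thm:range}} (i) By the Cauchy--Schwarz inequality, $|H|\le Ca^{d/2}G^{1/2}$. Hence $|X|\le C(a^{d/2}/n)|Z(s_{1})Z(s_{2})|$. By (\ref{eq:H}), the left side of (\ref{eq:Lind}) is at most
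\[
C\sup_{u}\Ex\big[Z(0)^{2}Z(u)^{2}\,1\big(|Z(0)Z(u)|>\eta n/(Ca^{d/2})\big)\big].
\]
This tends to zero, because the variables $Z(0)^{2}Z(u)^{2}$ are uniformly integrable.

(ii) Split $X=X'+X''$, where $X'$ uses only the frequencies $\|\omega_{k}\|\le R$. Then $|X'|\le C_{R}(V^{1/2}/n)|Z(s_{1})Z(s_{2})|$, so $X'$ satisfies (\ref{eq:Lind}) as in (i). Also
\[
n^{2}\Ex X''^{2}\le\frac CG\sum_{\|\omega_{k}\|>R}(1+\|\omega_{k}\|)^{-2p},
\]
which is uniformly small for large $R$. Hence $X$ satisfies (\ref{eq:Lind}).

(iii) By (\ref{eq:peak}) and the Cauchy--Schwarz inequality, $G\asymp a^{d}$. The gradient of $K$ is $O(a^{d+1}/\lambda)$, the ratio $\lambda/a$ is bounded, and $Z$ is continuous in $L^{2}$. So there is $\eta>0$ such that, for large $n$ and all $\|u-u_{0}\|\le\eta\lambda/a$,
\[
|K(u)|\ge\eta a^{d},\qquad P(|Z(0)Z(u)|\ge\eta)\ge\eta .
\]
The probability that $s_{1}-s_{2}$ lies in this cube is of order $a^{-d}$. Therefore
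\begin{equation}\label{eq:big}
P\big(|\Phi(s_{1},s_{2})|\ge\eta^{2}a^{d}\big)\ge a^{-d}/C .
\end{equation}
So the third term of (\ref{eq:var}) is at least $a^{d}/(Cn^{2})$. The second is non-negative, and the first is $\mu_{4}\Sigma(g,g)/V$. Hence $\var\,\tQ(g;0)\asymp\tau^{2}$, and sufficiency follows from (i).

Suppose instead that $a^{d}/n^{2}$ is bounded away from zero along a subsequence. There $\tau^{2}\asymp a^{d}/n^{2}$. By (\ref{eq:big}), $|X|\ge a^{d/2}/(Cn)$ with probability at least $a^{-d}/C$. Thus (\ref{eq:Lind}) fails. \hfill$\Box$

\vspace{2mm}
\noindent{\bf PROOF of Theorem \ref{thm:beyond}} (i) Here $a_{*}=\infty$, $\tau^{2}\to\zeta$ and $\Ex\tQ(1;0)\to\mu_{2}c(0)$, and the first two terms of (\ref{eq:var}) tend to zero. By (\ref{eq:law}), it remains to find the limit of $\binom n2\Ex\Psi(2t\Phi(s_{1},s_{2})/n^{2})$.

Write $s_{1}-s_{2}=\lambda j+\lambda y/(2\pi a)$, with $j\in\{-1,0,1\}^{d}$ and $\|y\|\le\pi a$. The Dirichlet kernel satisfies
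\[
n^{-2}K\Big(\frac{\lambda y}{2\pi a}\Big)\to\zeta\,\Sinc(y),\qquad n^{-2}\Big|K\Big(\frac{\lambda y}{2\pi a}\Big)\Big|\le C\prod_{i}\min(1,|y_{i}|^{-1}),
\]
and the bound is square integrable. For $j=0$ the lag tends to zero, so $Z(s_{1})Z(s_{2})$ may be replaced by $Z(0)^{2}$, by continuity in $L^{4}$. The density of $y$ on the piece indexed by $j$, multiplied by $\binom n2$, is $\binom n2(2\pi a)^{-d}q(j+y/(2\pi a))$. It is bounded and tends to $q(j)/(2\zeta\pi^{d})$. Dominated convergence gives the result.

(ii) Fix $\eps>0$, and set $K(u)$ to zero when $u$ is within $\eps\lambda/n^{2}$ of $\lambda\Z$. This changes the statistic with probability at most $C\eps$. Put $N=2a+1$. The new kernel has Fourier coefficients
\[
g_{k}^{\eps}=\sum_{\pm}\int_{\eps/n^{2}}^{1/2}\frac{\sin((N\pm2k)\pi x)}{\sin\pi x}\,dx .
\]
These are bounded uniformly in $k$ and $n$. By the second mean value theorem they are $O(n^{2}/(\eps a))=o(1)$, uniformly for $|k|\le a/2$. The new kernel satisfies (\ref{eq:H}) with $G=n^{2}$ and constants depending on $\eps$, and we take $\tau=1$.

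Decompose the new statistic as in Step 1. By (\ref{eq:crude}), $\var\,U_{1}=O(\lambda^{-1/2})$. Since $a/\lambda\to\infty$, (\ref{eq:conc}) gives $\nu_{\mathcal Hh_{\lambda}}(\omega)\to0$ for every $\omega$. So $\Ex|U_{0}|\to0$ by Lemma \ref{lem:quad}(iii). Step 4 and Lemma \ref{lem:U} with $\ell=0$ show that $\Ex e^{itU_{2}}=\exp\{\binom n2\Ex\Psi(tX)\}+o(1)$.

Substitute $s_{1}-s_{2}=\lambda j+\lambda y/n^{2}$, and argue as in (i), with the dominating function $C/y^{2}$. The exponent equals
\[
\frac{\mu_{2}}2\int_{|y|>\eps}\Ex\,\Psi\Big(\frac{2tZ(0)^{2}\sin(\pi Ny/n^{2})}{\pi y}\Big)dy+o(1).
\]
Since $N/n^{2}\to\infty$, the phase may be replaced in the limit by an independent variable $\Theta$, uniform on $[0,2\pi]$. The imaginary part then vanishes by symmetry. Now let $\eps\to0$, and use $\int_{\R}\{\cos(x/y)-1\}dy=-\pi|x|$ and $\Ex|\sin\Theta|=2/\pi$. The exponent tends to $-2\mu_{2}c(0)|t|/\pi$. \hfill$\Box$

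\subsection{Proof of Theorem \ref{thm:t}}\label{app:t}

We first show that the means at the shifts $r_{j}$ are negligible. In this part, norms refer to $L^{2}(\R^{d})$, and $\Delta_{x}u=u(\cdot+x)-u$. Suppose that $u$ is supported in $[-1/2,1/2]^{d}$ and $\|\Delta_{x}u\|\le C\|x\|^{\beta}$. Averaging Parseval's identity over $\|x\|\le1/R$, on $\R^{d}$ and on the unit torus, gives
\begin{equation}\label{eq:tail}
\int_{\|\omega\|>R}|\hat u(\omega)|^{2}d\omega+\sum_{\|r\|\ge R}|\hat u(2\pi r)|^{2}\le CR^{-2\beta}.
\end{equation}

Let $\chi_{0}\in C_{c}^{\infty}$ be even and equal to $1$ on $[-1,1]^{d}$. The function $V^{-1}K(u)c(u)\chi_{0}(u/\lambda)$ has Fourier transform
\[
(2\pi)^{-d}\int f(\omega')\sum_{k}g_{n}(\omega_{k})\,\hat\chi_{0}(\lambda(\omega-\omega'-\omega_{k}))\,d\omega' .
\]
This is uniformly bounded, because $\sum_{k}|\hat\chi_{0}(\cdot-2\pi k)|$ is bounded. After rescaling (\ref{eq:pairs}), we therefore have
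\[
\Ex\tQ(g;r)=c_{n}\int h(y)(\mathcal Mh)(y)e^{-2\pi ir'y}dy,
\]
where $\mathcal M$ is a Fourier multiplier with uniformly bounded symbol.

Split $h=h'+h''$, where $h'$ contains the frequencies $\|\omega\|\le R$. Then $\sup|\mathcal Mh'|\le CR^{d/2}$, and $\|\mathcal Mh''\|\le CR^{-\beta}$ by (\ref{eq:tail}). Since $h$ is bounded,
\[
\|\Delta_{x}(h\,\mathcal Mh)\|\le C\|\mathcal M\Delta_{x}h\|+\|\Delta_{x}h\cdot\mathcal Mh\|\le C\big(\|x\|^{\beta}R^{d/2}+R^{-\beta}\big),\qquad R\ge1 .
\]
For $\|x\|\le1$, the choice $R=\|x\|^{-\beta/d}$ bounds this by $C\|x\|^{\beta'}$ for some $\beta'\in(0,\beta)$. Put $\gamma(r)=\Ex\hat\gamma(r)=\hat h(2\pi r)$. By (\ref{eq:tail}), the average of $|\Ex\tQ(g;r)|^{2}+|\gamma(r)|^{2}$ over $N_{\lambda}\le\|r\|\le2N_{\lambda}$ is
\[
O\big(N_{\lambda}^{-d-2\beta'}\big)=o(1/V)=o(\tau^{2}).
\]
We may therefore condition on the $r_{j}$, and treat them as deterministic sequences with $\|r_{j}\pm r_{j'}\|\to\infty$ for $j\ne j'$ and $|\Ex\tQ(g;r_{j})|+|\gamma(r_{j})|=o(\tau)$.

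By (\ref{eq:tau}), $\hat\gamma(r_{j})$ is both $o_{P}(1)$ and $O_{P}(\tau)$. Also $\tQ(g;0)=\mu_{2}I(g)+o(1)+O_{P}(\tau)$. So in the denominator of $T_{m}$ we may replace $\tQ(g;0)$ by $\mu_{2}I(g)$, with error $o_{P}(\tau)$. Put $R_{j}=\tQ(g;r_{j})-2\mu_{2}I(g)\hat\gamma(r_{j})$. Up to an additive constant, any linear combination of $\tQ(g;0)$, the $\Re R_{j}$ and the $\Im R_{j}$ is a statistic $Q$ with $L=1$,
\[
w_{1}(x)=w(x)=t_{0}+\sum_{j}\{t_{j}\cos(\omega_{r_{j}}'x)-t_{j}'\sin(\omega_{r_{j}}'x)\},\qquad v=-2\mu_{2}I(g)w .
\]
The Lipschitz constant of $w$ is $O(1/\log\lambda)$. Since $|H(x,y)|\le C|K(x-y)|$, this $Q$ satisfies (\ref{eq:Lind}), so it is asymptotically normal after centring and division by $\tau$.

The second term of (\ref{eq:var}) is $4n^{-1}\var[w(s_{1})\{h_{\lambda}(s_{1})Y_{g}-\mu_{2}I(g)\}]$. The variable in brackets has mean $I(g)\av(h_{\lambda}(h_{\lambda}-\mu_{2})w)$. This tends to zero, by the Riemann--Lebesgue lemma and because $\int h(h-\mu_{2})=0$. Hence $\var\,Q=\av(\sigma_{n}^{2}w^{2})+o(\tau^{2})$, where
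\[
\sigma_{n}^{2}=\frac{\Sigma(g,g)}Vh_{\lambda}^{4}+\frac4nh_{\lambda}\,\Ex\{h_{\lambda}Y_{g}-\mu_{2}I(g)\}^{2}+\frac{2\theta_{n}}{n^{2}}h_{\lambda}^{2}.
\]
The function $\sigma_{n}^{2}/\tau^{2}$ is a polynomial in $h_{\lambda}$ with bounded coefficients. A second application of the Riemann--Lebesgue lemma gives
\[
\var\,Q=\av(\sigma_{n}^{2})\Big\{t_{0}^{2}+\frac12\sum_{j}(t_{j}^{2}+t_{j}'^{2})\Big\}+o(\tau^{2}).
\]
Here $\av(\sigma_{n}^{2})=\var\,\tQ(g;0)+o(\tau^{2})\asymp\tau^{2}$. So, after division by $\av(\sigma_{n}^{2})^{1/2}$, the variables $\tQ(g;0)-\Ex\tQ(g;0)$, $\sqrt2\,\Re R_{j}$ and $\sqrt2\,\Im R_{j}$ converge jointly to $2m+1$ independent standard normal variables. The continuous mapping theorem gives $T_{m}\Dcon t_{2m}$. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{av} Avram, F. (1988). On bilinear forms in Gaussian random variables and Toeplitz matrices. \emph{Probab. Theory Related Fields} 79, 37--45.
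\bibitem{bl} Bandyopadhyay, S. and Lahiri, S. N. (2009). Asymptotic properties of discrete Fourier transforms for spatial data. \emph{Sankhy\=a A} 71, 221--259.
\bibitem{bln} Bandyopadhyay, S., Lahiri, S. N. and Nordman, D. J. (2015). A frequency domain empirical likelihood method for irregularly spaced spatial data. \emph{Ann. Statist.} 43, 519--545.
\bibitem{bo} Bolthausen, E. (1982). On the central limit theorem for stationary mixing random fields. \emph{Ann. Probab.} 10, 1047--1050.
\bibitem{dp} Dehling, H. and Philipp, W. (1982). Almost sure invariance principles for weakly dependent vector-valued random variables. \emph{Ann. Probab.} 10, 689--701.
\bibitem{dj} de Jong, P. (1987). A central limit theorem for generalized quadratic forms. \emph{Probab. Theory Related Fields} 75, 261--277.
\bibitem{gs} Giraitis, L. and Surgailis, D. (1990). A central limit theorem for quadratic forms in strongly dependent linear variables and its application to asymptotical normality of Whittle's estimate. \emph{Probab. Theory Related Fields} 86, 87--104.
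\bibitem{gu} Guyon, X. (1982). Parameter estimation for a stationary process on a $d$-dimensional lattice. \emph{Biometrika} 69, 95--105.
\bibitem{ha} Hall, P. (1984). Central limit theorem for integrated square error of multivariate nonparametric density estimators. \emph{J. Multivariate Anal.} 14, 1--16.
\bibitem{ho} Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19, 293--325.
\bibitem{jj} Jammalamadaka, S. R. and Janson, S. (1986). Limit theorems for a triangular scheme of $U$-statistics with applications to inter-point distances. \emph{Ann. Probab.} 14, 1347--1358.
\bibitem{my} Matsuda, Y. and Yajima, Y. (2009). Fourier analysis of irregularly spaced data on $\R^{d}$. \emph{J. R. Stat. Soc. B} 71, 191--217.
\bibitem{sr} Subba Rao, S. (2018). Statistical inference for spatial statistics defined in the Fourier domain. \emph{Ann. Statist.} 46, 469--499. arXiv:1405.5240.
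\bibitem{yg} Yang, J. and Guan, Y. (2024). Fourier analysis of spatial point processes. arXiv:2401.06403.
\bibitem{zh} Zhang, S. (2024). Statistical analysis of irregularly spaced spatial data in frequency domain. \emph{J. Time Ser. Anal.} 45.
\end{thebibliography}

\end{document}
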